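\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}

\title[Product and mean convex boundaries]{Product and mean convex boundaries\\ for metrics of positive scalar curvature}
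\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare two boundary conditions for metrics of positive scalar curvature: product form and mean convexity. We show that the inclusion of the first space of metrics into the second need not be a weak equivalence even when both are nonempty, which answers a question of Frenck and Kazaras. For example, on punctured $\CP^{2n}$ with $n\geq 3$, infinitely many path components of the first space lie in a single path component of the second. There is also a spin $8$-manifold for which the inclusion has a kernel of infinite rank on every higher homotopy group.

The main tool is a method for attaching handles of codimension two to families of metrics. It also shows that any two strictly mean convex metrics of positive scalar curvature on punctured $\CP^{2n}$, $n\geq 2$, are concordant. Whether they are isotopic remains open.
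\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Every compact connected manifold $W$ of dimension $d\geq 2$ with nonempty boundary has a metric of positive scalar curvature (a psc metric), so the theory of such metrics begins with the choice of a boundary condition. Two choices are in common use. Cobordism arguments use the space $\cP(W)$ of psc metrics which have the form $\gamma+ds^2$ near $\partial W$, for some metric $\gamma$ on $\partial W$. Minimal hypersurface arguments use the larger space $\cH(W)$ of psc metrics for which $\partial W$ has mean curvature $H\geq 0$. (Our sign convention is that a Euclidean ball has $H>0$.) This paper is about the inclusion
\[
\iota:\cP(W)\longrightarrow\cH(W).
\]

If $W$ is an orientable $3$-manifold whose boundary consists of spheres, then $\iota$ is a weak equivalence, by work of Carlotto--Li \cite{CL} and Frenck--Kazaras \cite{FK}. In all dimensions, Frenck and Kazaras prove that $\cP(W)$ is weakly equivalent to the subspace of $\cH(W)$ on which the boundary is Yamabe positive. The known examples in which $\iota$ is not a weak equivalence, such as $T^{d-2}\times D^2$ \cite[Remark 4.10]{BH} and the punctured K3 surface \cite[Corollary D]{FK}, have $\cP(W)=\emptyset$.

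Frenck and Kazaras ask in \cite[\S 1]{FK} whether the two spaces can differ when both are nonempty. They propose punctured $\CP^{2n}$ as a test case. Here $\cP(W)$ has infinitely many path components by a theorem of Frenck \cite{Fr}, and they ask whether these components collapse in $\cH(W)$.

To state our results we need one invariant. Taking the boundary metric defines a map $\res:\cP(W)\to\cR^+(\partial W)$ to the space of psc metrics on $\partial W$. If $\partial W$ is spin, a map $f:S^k\to\cP(W)$ therefore has a \emph{boundary index}
\[
\ind_\partial(f):=\ind(\res\circ f)\in KO_{d+k}(*),
\]
where $\ind$ is the index difference, recalled in Section \ref{sec:index}. It vanishes if $f$ is nullhomotopic.

\begin{MainThm}\label{thm:A}
Let $W$ be a compact connected manifold of dimension $d\geq 11$ whose universal cover is not spin. Assume that $\partial W$ is nonempty and spin, and that $\cP(W)\neq\emptyset$.
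\begin{enumerate}[(i)]
\item For each $k\geq 0$ with $d+k\equiv 0 \bmod 4$, there is a map $f:S^k\to\cP(W)$ such that $\ind_\partial(f)\neq 0$ and $\iota\circ f$ is nullhomotopic. If $d\geq 15$, the same holds when $d+k\equiv 1,2 \bmod 8$.
\item If $d\equiv 0\bmod 4$, then some path component of $\cH(W)$ contains infinitely many path components of $\cP(W)$.
\end{enumerate}
\end{MainThm}

\begin{cor}
Let $W=\CP^{2n}\setminus\inter D^{4n}$ with $n\geq 3$. Then $\pi_0(\iota)$ has an infinite fibre. For each $j\geq 1$ and a suitable basepoint, the kernel of $\pi_{4j}(\iota)$ contains an element of infinite order.
\end{cor}

\begin{rems}\mbox{}
\begin{enumerate}[(i)]
\item By a theorem of B\"ar and Hanke \cite[Corollary 4.3]{BH}, the weak homotopy type of $\cH(W)$ does not change if the boundary is required to be strictly mean convex, minimal, or totally geodesic.
\item Our results concern the map $\iota$. They do not exclude an abstract homotopy equivalence between $\cP(W)$ and $\cH(W)$ given by some other map.
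\item Frenck and Kazaras go on to ask whether $\cH(\CP^{2n}\setminus\inter D^{4n})$ is path-connected for some $n\geq 2$ \cite[Problem 1.2]{FK}. We do not settle this stronger question. Theorem \ref{thm:C} below settles its analogue for concordance.
\end{enumerate}
\end{rems}

\subsection{Spin manifolds and a large example}

On spin manifolds, the fundamental group of the boundary produces a similar effect, for a more elementary reason.

\begin{MainThm}\label{thm:B}
There is a compact connected spin $8$-manifold $W$ with $\cP(W)\neq\emptyset$ such that $\pi_0(\iota)$ has an infinite fibre and such that, for a suitable basepoint, the kernel of $\pi_k(\iota)$ has infinite rank for every $k\geq 2$.
\end{MainThm}

\subsection{Concordance}

Let $g_0,g_1\in\cH(W)$ have $H>0$. A \emph{mean convex concordance} between them is a psc metric on $W\times[0,1]$ which equals $g_i+dt^2$ near $W\times\{i\}$ and has $H>0$ along $\partial W\times[0,1]$.

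\begin{MainThm}\label{thm:C}
Let $W$ be a compact connected manifold of dimension $d\geq 5$ such that $\partial W$ is nonempty and connected and $\pi_1(\partial W)\to\pi_1(W)$ is surjective. Then any two psc metrics on $W$ with $H>0$ are related by a mean convex concordance.
\end{MainThm}

In particular, no concordance invariant can show that $\cH(\CP^{2n}\setminus\inter D^{4n})$ is disconnected for $n\geq 2$.

\subsection{Handles of codimension two}

The Gromov--Lawson construction extends a metric in $\cP(V)$ over a handle whose core has codimension at least three. Lawson and Michelsohn \cite{LM} showed that mean convexity can be preserved in codimension two as well. For applications of handle attachments to the existence of mean convex psc metrics, see \cite{FrD}. We need a version for families which also keeps the scalar curvature of the boundary positive for those members of the family that are in a standard form.

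Let $m\geq 2$, let $Q$ be a closed manifold, put $E=Q\times D^2$, and fix a metric $h$ on $E$ of product form near $\partial E$. Let $g_\circ$ denote the unit round metric on a sphere. Suppose that
\begin{equation}\label{eq:handle}
W=V\cup_{S^m\times E}(D^{m+1}\times E),
\end{equation}
with corners rounded, where $V$ is compact and $S^m\times E\subset\partial V$ has codimension $0$. Thus
\[
\partial V=A\cup(S^m\times E)\quad\text{and}\quad\partial W=A\cup(D^{m+1}\times\partial E)
\]
for a compact manifold $A$.

Given $\delta>0$, let $\cP^\std(V)\subset\cP(V)$ consist of the metrics whose boundary value equals $\delta^2g_\circ+h$ on $S^m\times E$ and is of product form near $\partial A$. Let $\cH^+(W)\subset\cH(W)$ consist of the metrics which induce a psc metric on $\partial W$.

\begin{MainThm}\label{thm:D}
There is a $\delta>0$, depending only on $m$ and $(E,h)$, such that for each decomposition \eqref{eq:handle} there is a continuous map $\Phi:\cP^\std(V)\to\cH^+(W)$ with the following properties.
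\begin{enumerate}[(i)]
\item The boundary metric of $\Phi(g)$ agrees with that of $g$ on $A$, and is independent of $g$ on $D^{m+1}\times\partial E$.
\item If $f:S^k\to\cP^\std(V)$ is nullhomotopic in $\cP(V)$, then $\Phi\circ f$ is nullhomotopic in $\cH(W)$.
\end{enumerate}
\end{MainThm}

\subsection{Outline of the proof of Theorem \ref{thm:A}}

We choose a decomposition \eqref{eq:handle} in which $A$ is spin but $\partial V$ is not. By Theorem \ref{thm:D}, the main task is to find a family of psc metrics on $A$ which has nonzero index difference but becomes nullhomotopic on $\partial V$.

We start with a family on $S^m$ of nonzero index difference and take its product with a K3 surface. After one surgery the K3 surface becomes a nonspin manifold which has a psc metric of its own, and then the family can be contracted. Surgeries of codimension at least three transport this example to $\partial V$.

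Section \ref{sec:prelim} collects the results that we quote. Theorems \ref{thm:D} and \ref{thm:C} are proved in Section \ref{sec:handles}, Theorem \ref{thm:A} in Section \ref{sec:A}, and Theorem \ref{thm:B} in Section \ref{sec:B}.

\section{Spaces of psc metrics on manifolds with boundary}\label{sec:prelim}

\subsection{Boundary conditions}

Spaces of metrics carry the $C^\infty$-topology. Product form refers to a fixed collar, whose length does not affect any homotopy type and is suppressed. For $b\in\cR^+(\partial M)$ we write $\cR^+(M)_b=\res^{-1}(b)\subset\cP(M)$.

\begin{thm}\label{thm:boundary}
Let $M$ be a compact manifold.
\begin{enumerate}[(i)]
\item The map $\res:\cP(M)\to\cR^+(\partial M)$ is a Serre fibration \cite[Theorem 1.1]{EF}.
\item The inclusion $\cP(M)\to\cH^+(M)$ is a weak equivalence \cite[Corollaries 4.3 and 4.9]{BH}.
\end{enumerate}
\end{thm}

\subsection{Surgery}

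For $\ell\geq 3$, let $g_\tor\in\cR^+(D^\ell)_{g_\circ}$ be a torpedo metric. Given an embedding $\varphi:S^j\times\mathbb{R}^\ell\to\inter M$ of codimension $0$, let $\cR^+(M,\varphi)_b\subset\cR^+(M)_b$ consist of the metrics which equal $g_\circ+g_\tor$ near $S^j\times D^\ell$.

\begin{thm}[Chernysh \cite{Ch}, see also \cite{EF}]\label{thm:chernysh}
The inclusion $\cR^+(M,\varphi)_b\to\cR^+(M)_b$ is a weak equivalence.
\end{thm}

Let $M'$ be the result of surgery on $\varphi$. If $M$ is closed and $g\in\cR^+(M,\varphi)$, then the trace of the surgery has a psc metric with product ends which starts at $g$, equals $g+dt^2$ away from the handle, and is independent of $g$ on a neighbourhood of the handle. This goes back to Gajer \cite{Ga}; for this formulation see Ebert and Randal-Williams \cite[\S 3.4]{ERW}.

The outgoing metric is thus obtained by replacing one fixed piece of $(M,g)$ with another. This replacement also makes sense when $M$ has boundary. Together with Theorem \ref{thm:chernysh}, it defines a \emph{surgery map} on free homotopy classes
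\begin{equation}\label{eq:surgery}
[S^k,\cR^+(M)_b]\longrightarrow[S^k,\cR^+(M')_b].
\end{equation}
By construction, this map commutes with gluing a fixed psc manifold to $\partial M$.

We also use the following results from \cite{GL}. The handle argument given there for (i) applies without change relative to a boundary.

\begin{thm}[Gromov--Lawson]\label{thm:GL}\mbox{}
\begin{enumerate}[(i)]
\item Let $M$ and $M'$ be compact manifolds of dimension at least $5$ with the same boundary, and let $M'$ be simply connected. Suppose either that they are spin and spin bordant relative to the boundary, or that they are oriented bordant relative to the boundary and $M'$ is not spin. Then $M'$ is obtained from $M$ by surgeries of codimension at least $3$ in the interior, which in the first case respect the spin structures.
\item A psc metric can be carried through a surgery of codimension at least $3$ without changing it outside a small neighbourhood of the surgery sphere.
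\item Every oriented bordism class of dimension at least $5$ contains a psc manifold, and every closed simply connected nonspin manifold of dimension at least $5$ has a psc metric.
\end{enumerate}
\end{thm}

\subsection{The index difference}\label{sec:index}

Let $M$ be a compact spin $n$-manifold. The index difference \cite[\S 3.3]{BERW} assigns to a map $u:S^k\to\cR^+(M)_b$ an element $\ind(u)\in KO_{n+k+1}(*)$. It depends only on the free homotopy class of $u$ and vanishes on constant maps. For $k=0$ it is the relative index of the two values of $u$. It has the following properties.

\begin{enumerate}[({I}1)]
\item It does not change when a fixed psc spin manifold, possibly closed, is glued to $M$ \cite[Theorem 3.16]{BERW}. Consequently the map \eqref{eq:surgery} preserves it when the surgery respects the spin structure.
\item Let $(X,h_X)$ be a closed Riemannian spin manifold such that $u(x)+h_X$ is psc for all $x$. Then $\ind(u+h_X)=\ind(u)\cdot\alpha(X)$, where $\alpha(X)\in KO_{\dim X}(*)$ is the index of $X$. This is the multiplicativity of the Clifford-linear index.
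\item For $m\geq 6$ and $KO_{m+k+1}(*)\neq 0$ there is a map $e:S^k\to\cR^+(S^m)$ with $\ind(e)\neq 0$ \cite[Theorem A]{BERW}. If $m\geq 7$ and $m\equiv 3\bmod 4$, there are infinitely many psc metrics on $S^m$ with pairwise nonzero relative indices \cite{Carr}.
\end{enumerate}

\section{Mean convex handles}\label{sec:handles}

\subsection{A family of regular neighbourhoods}

Let $V$ be a compact submanifold of codimension $0$ in a manifold $Y$. Let $Z=\partial V$ have a two-sided collar $Z\times[-1,1]$ with coordinate $s$, on which $V$ is given by $s\leq 0$. Let $C\subset Y\setminus\inter V$ be a compact submanifold of codimension at least $2$ which meets the collar in $\partial C\times[0,1]$. Fix a tubular neighbourhood $\{r\leq 1\}$ of $C$ which is a product over the collar, where $r$ is the norm on the fibres.

We call a metric on $Y$ \emph{admissible} if $Z$ has $H\geq 0$ everywhere and $H>0$ where $r\leq\frac12$. No relation between the metric and the functions $r$ and $s$ is assumed.

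We now define regular neighbourhoods $\Omega_{\beta,\mu}$ of $V\cup C$. They are variants of those of \cite{LM} which do not depend on a metric. Choose a smooth function $\eta:\mathbb{R}\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $0<\beta<1$, consider the unit speed curve in the $(r,s)$-plane given by
\[
\dot r=\cos\theta,\qquad \dot s=-\sin\theta,\qquad \dot\theta=-\beta\,\eta(\tau)\,\frac{\sin\theta}{r},
\]
with $(r,s,\theta)=(1,-\tau,\frac\pi2)$ for $\tau\leq 0$. The angle $\theta$ is nonincreasing and stays in $(0,\frac\pi2]$. For $\tau\geq 1$ the quantity $r^\beta\sin\theta$ is constant, and $r\to\infty$.

Scale this curve by a small factor $\mu>0$. Over $\frac14\leq r\leq\frac12$ it is then a graph whose slope is $O(\mu^\beta)$, as is the derivative of the slope. Multiply the slope by a fixed cutoff function which is $1$ near $r\leq\frac14$ and $0$ near $r\geq\frac12$, and translate the curve vertically so that its horizontal end lies on $s=0$. The resulting curve consists of a vertical ray at $r=\mu$, a \emph{neck}, and the horizontal ray $r\geq\frac12$. Writing $\kappa=-\dot\theta$ for its curvature, we have on the neck
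\begin{equation}\label{eq:neck}
\begin{aligned}
&0\leq s=O(\mu^\beta) &&\text{everywhere},\\
&0\leq\kappa\leq\beta\,\frac{\sin\theta}{r} &&\text{where } r\leq\tfrac14,\\
&\sin\theta+|\kappa|=O(\mu^\beta) &&\text{where } r\geq r_1,\text{ for any fixed } r_1>0.
\end{aligned}
\end{equation}
These estimates are uniform for $\beta$ in a compact subset of $(0,1)$.

Let $\Omega_{\beta,\mu}$ be the union of $V$, the tube $\{r\leq\mu\}$ about $C$, and the part of the collar lying under the neck. Its boundary is smooth and depends smoothly on $(\beta,\mu)$. It lies in any given neighbourhood of $V\cup C$ once $\mu$ is small.

\begin{lem}\label{lem:convex}
For each compact family of admissible metrics there is a $\beta_0\in(0,1)$ with the following property. For each compact $J\subset(0,\beta_0]$ there is a $\mu_0>0$ such that, for all $\beta\in J$, all $\mu\leq\mu_0$ and all metrics in the family, $\partial\Omega_{\beta,\mu}$ has $H\geq 0$, and has $H>0$ where $r\leq\frac12$.
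\end{lem}

\begin{proof}
The constants $c,\Lambda>0$ below depend only on the family. In a local orthonormal trivialisation of the tubular neighbourhood, with fibre coordinate $v$, we have
\[
\Hess r=\frac{|dv|^2-dr^2}{r}+O(1).
\]
The numerator is a nonnegative form, and it is uniformly positive on the vectors tangent to the spheres in the fibres. There are nonzero such vectors because the codimension is at least $2$. Hence
\begin{equation}\label{eq:hessr}
\tr_T\Hess r\geq\frac{c}{r}-\Lambda
\end{equation}
for every hyperplane $T$ containing them. This proves that $H>0$ on the part $\{r=\mu\}$ of the boundary, for small $\mu$. Outside $\{r\leq\frac12\}$ the boundary is $Z$, so it remains to treat the neck.

Let $w$ be the Euclidean signed distance from the curve in the $(r,s)$-plane, regarded as a function on $Y$ near the neck and positive outside $\Omega_{\beta,\mu}$. Along the neck we have $dw=\sin\theta\,dr+\cos\theta\,ds$ and
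\[
\Hess w=-\kappa\,(\cos\theta\,dr-\sin\theta\,ds)^2+\sin\theta\,\Hess r+\cos\theta\,\Hess s.
\]
Moreover $|dw|\,H=\tr_T\Hess w$, where $T=\ker dw$.

By admissibility, the trace of $\Hess s$ over $\ker ds$ is at least $c$ when $s=0$ and $r\leq\frac12$. The hyperplane $T$ is within $O(\sin\theta)$ of $\ker ds$, and $1-\cos\theta\leq\sin\theta$. Using \eqref{eq:hessr} and enlarging $\Lambda$, we obtain
\[
|dw|\,H\geq c-\Lambda s+\Big(\frac{c}{r}-\Lambda\Big)\sin\theta-\Lambda|\kappa|.
\]
Put $\beta_0=r_1=\min(\frac14,\frac{c}{2\Lambda})$. By \eqref{eq:neck}, the last two terms have nonnegative sum where $r\leq r_1$, and they are $O(\mu^\beta)$ where $r\geq r_1$. Thus $|dw|\,H\geq c-O(\mu^\beta)$ on the whole neck.
\end{proof}

\subsection{Positive scalar curvature near the core}

\begin{lem}\label{lem:germ}
Let $(g_x)_{x\in K}$ be a family of metrics on $Y$, with $K$ a finite complex. Suppose that the scalar curvature is positive on a compact set $S\subset K\times Y$ which contains $K\times(V\cup Z\times[0,1])$. Then there is a family which agrees with the given one near $S$ and has positive scalar curvature on a neighbourhood of $S\cup(K\times C)$.
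\end{lem}

\begin{proof}
The set of points of $K\times C$ at which $\scal\leq 0$ is compact and disjoint from $S$. Choose a continuous family of smooth functions $\chi_x:Y\to[0,1]$, supported in $\{r<1\}$, which equals $1$ on this set and $0$ near $S$. The function $\chi_xr^2$ vanishes to first order on $C$. So at points of $C$, the metric $e^{-2\lambda\chi_xr^2}g_x$ has scalar curvature
\[
\scal(g_x)+2(\dim Y-1)\,\lambda\,\chi_x\,\tr\Hess(r^2).
\]
As $\tr\Hess(r^2)>0$ on $C$, this is positive on $K\times C$ for large $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}

Let $Z=\partial V$. Attach $Z\times[-2,1]$ to $V$ along $Z\times\{-2\}$, and attach $D^{m+1}\times E$ along $S^m\times E\times\{1\}$. Call the result $Y$; its corners will play no role. We apply the constructions above to
\[
V^+=V\cup(Z\times[-2,0])\quad\text{and}\quad C=(S^m\times Q\times[0,1])\cup(D^{m+1}\times Q),
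\]
where $Q=Q\times\{0\}\subset E$ and $r$ is the radial coordinate on $D^2$. Each $\Omega_{\beta,\mu}$ is diffeomorphic to $W$.

\medskip
\emph{Construction of $\Phi$.} Choose $\rho:E\to[0,1]$ equal to $1$ on $\{r\leq\frac12\}$ and to $0$ near $\partial E$. Choose a function $\phi(s)$ supported in $(-1,1)$ with $\phi(0)=0$ and $\phi'(0)=1$. For $t\in[0,1]$ and $g\in\cP^\std(V)$ with boundary value $\gamma$, define a metric on $Y$ by
\[
G_t(g)=
\begin{cases}
g &\text{on } V,\\
\gamma+ds^2 &\text{on } A\times[-2,1],\\
\delta^2e^{2t\rho\phi}g_\circ+h+ds^2 &\text{on } S^m\times E\times[-2,1],\\
\delta^2g_\tor+h &\text{on } D^{m+1}\times E.
\end{cases}
\]
The hypersurface $Z\times\{0\}$ has mean curvature $tm\rho$ over $S^m\times E$ and $0$ over $A$. So $G_1(g)$ is admissible.

Outside $A$, the boundary of $\Omega_{\beta,\mu}$ is the union of $S^m\times\Sigma$, for a hypersurface $\Sigma\subset E\times[0,1]$, and $D^{m+1}\times\{r=\mu\}$. Its mean curvature in the metric $G_1(g)$ depends neither on $g$ nor on $\delta$: on the first piece it is $H_\Sigma+m\,\partial_\nu(\rho\phi)$, and on the second it is that of $\{r=\mu\}$ in $(E,h)$. We may therefore apply Lemma \ref{lem:convex} before choosing $\delta$. Let $\beta_*$ be the resulting $\beta_0$, let $\mu_*$ be the $\mu_0$ for $J=\{\beta_*\}$, and put $\Omega_*=\Omega_{\beta_*,\mu_*}$.

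Now we choose $\delta$. On the last two pieces of $Y$, the scalar curvature of $G_t(g)$ is $\delta^{-2}$ times a positive function, plus a function independent of $\delta$. Here we use $m\geq 2$. The same is true of the metric which $G_1(g)$ induces on $\partial\Omega_*\setminus A$. Fix $\delta$ so small that all these scalar curvatures are positive, for all $t\in[0,1]$.

Identify $\Omega_*$ with $W$ by a diffeomorphism which is the identity on $A$, and set $\Phi(g)=G_1(g)|_{\Omega_*}$. This lies in $\cH^+(W)$ and satisfies (i).

\medskip
\emph{Proof of (ii).} Let $F:D^{k+1}\to\cP(V)$ extend $f$. Extend each $F(x)$ over $Z\times[-2,1]$ as a product. Then extend it over $Y$ to a Riemannian metric $\widehat F(x)$, continuously in $x$, so that $\widehat F(x)=G_0(f(x))$ for $x\in S^k$. This is possible because no curvature condition is imposed and the extensions form a convex set.

Multiplying a metric by $e^{2a\phi(s)}$ increases the mean curvature of $Z\times\{0\}$ by $(\dim W-1)a$. For small $a>0$, the metrics $e^{2a\phi}\widehat F(x)$ are therefore admissible, and they are psc on $V\cup Z\times[-2,1]$. For $x\in S^k$, join $G_1(f(x))$ to $e^{2a\phi}G_0(f(x))$ by first raising the conformal parameter from $0$ to $a$ and then lowering $t$ from $1$ to $0$. For small $a$, this path consists of admissible metrics which are psc on all of $Y$.

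Together these give a family of admissible metrics parametrised by a $(k+1)$-disc. It equals $G_1\circ f$ on the boundary sphere, and each member is psc on $V\cup Z\times[-2,1]$. By Lemma \ref{lem:germ} we can arrange in addition that each member is psc on a fixed neighbourhood of $C$.

By Lemma \ref{lem:convex} there is a $\beta\leq\beta_*$ such that, for all sufficiently small $\mu$, this family restricts to a map $D^{k+1}\to\cH(\Omega_{\beta,\mu})$. Hence the restriction of $G_1\circ f$ to $\Omega_{\beta,\mu}$ is nullhomotopic in $\cH(\Omega_{\beta,\mu})$.

Finally, move the parameters along the two segments
\[
(\beta_*,\mu_*)\longrightarrow(\beta_*,\mu)\longrightarrow(\beta,\mu).
\]
Apply Lemma \ref{lem:convex} to the metrics $G_1(f(x))$, with $J=[\beta,\beta_*]$. If $\mu$ is small, all the domains along this path have $H\geq 0$ for these metrics. By the isotopy extension theorem we may identify them smoothly with $W$. This gives a homotopy in $\cH(W)$ from $\Phi\circ f$ to a nullhomotopic map. \qed

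\subsection{Proof of Theorem \ref{thm:C}}

For $i=0,1$, equip $W\times[0,1]$ with the metric $e^{2a\phi(t)}(g_i+dt^2)$, where now $\phi$ vanishes near $0$ and $\phi'(1)>0$. For small $a>0$ this metric is psc, and both faces $\partial W\times[0,1]$ and $W\times\{1\}$ have $H>0$.

Round the corner between these faces along a convex curve in the plane of their defining functions, chosen to be strictly convex wherever it differs from the two axes. After scaling the curve down, the rounded boundary has $H>0$. Indeed, where the tangent plane is close to that of a face, this follows from the strict mean convexity of the face and the sign of the curvature of the curve. Elsewhere, the curvature of the curve dominates all other terms. Call the resulting Riemannian manifold $\Omega_i$.

The manifold $W\times[0,1]$ is obtained from $\Omega_0\sqcup\Omega_1$ by attaching a further copy of $W\times[0,1]$. View this copy as a cobordism of manifolds with boundary, from $W\times\{0,1\}$ to $\partial W\times[0,1]$. By hypothesis it is $1$-connected relative to the outgoing end, and its dimension is $d+1\geq 6$. So it has a handle decomposition relative to that end without handles of index $0$ or $1$ \cite{Wall}.

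Dually, $W\times[0,1]$ is built from $\Omega_0\sqcup\Omega_1$ by attaching handles whose cores have codimension at least $2$, away from the two product ends. Attach them one at a time. In each step, extend the metric arbitrarily over the handle, choose the collar so thin that the metric is psc on it, and apply Lemmas \ref{lem:germ} and \ref{lem:convex}. The result is a psc metric with $H>0$ which is unchanged near the two ends. \qed

\section{Proof of the main theorem}\label{sec:A}

In this section we prove Theorem \ref{thm:A}.

\subsection{A family which becomes nullhomotopic after a nonspin surgery}

Let $X$ be either the K3 surface or a closed simply connected spin $8$-manifold with $\widehat A(X)=1$, and let $n=\dim X$. Put
\[
E=S^{n-2}\times D^2\quad\text{and}\quad E'=D^{n-1}\times S^1,
\]
so that $\partial E=\partial E'$. Choose psc metrics $h$ on $E$ and $h'$ on $E'$, of product form near the boundary and with the same boundary value $b_0$. For instance, one can use the round metric together with a nonnegatively curved metric on $D^2$, and a torpedo metric together with a metric on $S^1$.

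Embed $E'$ in $X$ as a tubular neighbourhood of a small circle. Of the two framings, choose the one for which the induced spin structure on $\partial E'=\partial E$ does \emph{not} extend over $E$. Let
\[
X_0=X\setminus\inter E'\quad\text{and}\quad P=X_0\cup E.
\]
The manifold $P$ is simply connected and not spin, and it has a psc metric $h_+$. For $n=8$ this follows from Theorem \ref{thm:GL} (iii). For $n=4$ it follows from the diffeomorphisms
\[
P\cong K3\,\#\,\CP^2\,\#\,\overline{\CP}{}^2\cong 4\,\CP^2\,\#\,20\,\overline{\CP}{}^2,
\]
the second of which is due to Mandelbaum and Moishezon; see \cite[\S 8.3]{GS}.

Let $m\geq 6$, and let $\delta$ be given by Theorem \ref{thm:D} for $m$ and $(E,h)$. Write
\[
A_0=S^m\times X_0,\qquad b=\delta^2g_\circ+b_0,\qquad \sigma=\delta^2g_\circ+h\in\cR^+(S^m\times E)_b.
\]

\begin{prop}\label{prop:family}
For each map $e:S^k\to\cR^+(S^m)$ there is a map $u:S^k\to\cR^+(A_0)_b$ such that
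\begin{enumerate}[(i)]
\item $\ind(u)=\ind(e)\cdot\alpha(X)$, and
\item $u\cup\sigma:S^k\to\cR^+(S^m\times P)$ is homotopic to the constant map at $g_\circ+h_+$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose any metric $h_X$ on $X_0$ of product form near the boundary, with boundary value $b_0$. Choose a path $h_t$ of Riemannian metrics on $P$ from $h_X\cup h$ to $h_+$. After scaling $e$ down by a constant, we may assume that $e(x)+h_t$ is psc for all $x$ and $t$.

Let $c>0$ be a lower bound for the scalar curvatures of $h$, $h'$ and $h_+$. There is a homotopy $e_\tau$, through families of Riemannian metrics on $S^m$ with $\scal>-c$, from $e_0=e$ to the constant family $e_1=\delta^2g_\circ$. To obtain it, scale $e$ up by a large factor $\lambda^2$, move it linearly to $\lambda^2g_\circ$, and rescale. The first and last stages are psc, and in the middle stage the scalar curvature is $O(\lambda^{-2})$.

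The metrics $e_\tau+b_0$ on $\partial A_0$ are psc. By Theorem \ref{thm:boundary} (i), they lift to a homotopy $u_\tau:S^k\to\cP(A_0)$ with $u_0=e+h_X$. Put $u=u_1$.

The psc metrics $u_\tau\cup(e_\tau+h')$ on $S^m\times X$ form a homotopy from $e+(h_X\cup h')$ to the union of $u$ with a fixed metric. So (i) follows from (I1) and (I2).

Likewise, $u_\tau\cup(e_\tau+h)$ is a homotopy from $e+h_0$ to $u\cup\sigma$. The family $e+h_0$ is homotopic to $e+h_+$ by means of $h_t$, then to $\delta^2g_\circ+h_+$ by means of $e_\tau$, and finally to $g_\circ+h_+$ by rescaling. This proves (ii).
\end{proof}

\subsection{Choosing the handle}

Let $W$ be as in Theorem \ref{thm:A}, and fix $g_W\in\cP(W)$ with boundary value $\gamma_W$. Put $m=d-n-1$. The condition $m\geq 6$ means $d\geq 11$ if $n=4$, and $d\geq 15$ if $n=8$.

As the universal cover of $W$ is not spin, some $2$-sphere in $W$ has $w_2\neq 0$. Fix a disc $\Delta\cong D^{d-1}$ in $\partial W$. By general position there is a properly embedded $2$-disc in $W$, with boundary in $\inter\Delta$, which represents such a sphere modulo $\Delta$. Let $R$ be a regular neighbourhood of the union of this $2$-disc and $\Delta$, with $R\cap\partial W=\Delta$. Then $R$ is simply connected and not spin.

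The $2$-disc has a tubular neighbourhood $D^{d-2}\times D^2\subset R$. The standard embedding $D^{m+1}\times S^{n-2}\subset D^{d-2}$ gives an embedding $D^{m+1}\times E\subset R$ which meets $\partial W$ in $D^{m+1}\times\partial E$. Let $V$ be the closure of its complement in $W$. We have now written $W$ in the form \eqref{eq:handle}.

Put $\Delta'=\Delta\cap A$ and $R'=R\cap V$. These are obtained from $\Delta$ and $R$ by removing tubular neighbourhoods of submanifolds of codimension $m+1\geq 7$. Hence both are simply connected, and $R'$ is not spin.

\begin{lem}\label{lem:bordism}
The manifold $A$ is obtained from $\partial W\sqcup A_0$ by spin surgeries of codimension at least $3$, all taking place in the interior of $\Delta\sqcup A_0$ and of the manifolds successively obtained from it.
\end{lem}

\begin{proof}
The manifold $D^{m+1}\times\partial E$ has two spin structures. The one induced from $\partial W$ does not extend over $D^{m+1}\times E$, since otherwise $R$ would be spin. It therefore agrees with the one induced from $D^{m+1}\times X_0$.

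Gluing $D^{m+1}\times X_0$ to $\Delta\times[0,1]$ along $D^{m+1}\times\partial E\times\{1\}$ thus gives a spin manifold. Its boundary is the union of $\Delta$, $A_0$ and $\Delta'$ with a collar on $\partial\Delta$. So it is a spin bordism from $\Delta\sqcup A_0$ to $\Delta'$, relative to the boundary. Now apply Theorem \ref{thm:GL} (i).
\end{proof}

The same surgeries turn the closed manifold $\partial W\sqcup(S^m\times P)$ into $\partial V$. Choose $\gamma\in\cR^+(\partial V)$ in the path component to which the surgery maps \eqref{eq:surgery} send $\gamma_W\sqcup(g_\circ+h_+)$.

\begin{lem}\label{lem:filling}
There is a $g_V\in\cP(V)$ with boundary value $\gamma$.
\end{lem}

\begin{proof}
Let $V_1$ be obtained from $W\sqcup(D^{m+1}\times P)$ by attaching the traces of the surgeries in Lemma \ref{lem:bordism}. Then $\partial V_1=\partial V$. Start with the metric $g_W\sqcup(g_\tor+h_+)$. Before each surgery, use Theorems \ref{thm:chernysh} and \ref{thm:boundary} (i) to make the boundary metric standard near the surgery sphere, and then extend over the trace. A final application of Theorem \ref{thm:boundary} (i) gives a metric in $\cP(V_1)$ with boundary value $\gamma$.

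Up to a collar, $V_1$ is obtained from $V$ by replacing $R'$ with an oriented manifold $R_1$ having the same boundary. Here $R_1$ is the union of $R\sqcup(D^{m+1}\times P)$ with the handles just attached. By Theorem \ref{thm:GL} (iii), there is a closed oriented psc manifold $M$ such that $R_1\sqcup M$ is oriented bordant to $R'$ relative to the boundary.

As $R'$ is simply connected and not spin, Theorem \ref{thm:GL} (i) shows that $V$ is obtained from $V_1\sqcup M$ by interior surgeries of codimension at least $3$. Theorem \ref{thm:GL} (ii) finishes the proof.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:A}}

Let $e:S^k\to\cR^+(S^m)$ be a map, and let $u$ be given by Proposition \ref{prop:family}. Apply the surgery maps of Lemma \ref{lem:bordism} to $\gamma_W\sqcup u$. By (I1), we obtain a map $u':S^k\to\cR^+(A)_b$ with
\[
\ind(u')=\ind(e)\cdot\alpha(X).
\]
The surgery maps commute with gluing on $\sigma$. So by Proposition \ref{prop:family} (ii), the map $u'\cup\sigma$ is homotopic in $\cR^+(\partial V)$ to the constant map at $\gamma$.

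Lift this homotopy using Theorem \ref{thm:boundary} (i), starting from the constant map at the metric $g_V$ of Lemma \ref{lem:filling}. The result is a map
\[
f':S^k\longrightarrow\cP^\std(V)
\]
which has boundary value $u'\cup\sigma$ and is homotopic in $\cP(V)$ to the constant map at $g_V$.

By Theorem \ref{thm:D} (ii), the map $\Phi\circ f':S^k\to\cH^+(W)$ is nullhomotopic in $\cH(W)$. By Theorem \ref{thm:boundary} (ii), it is homotopic in $\cH^+(W)$ to a map $f:S^k\to\cP(W)$. Then $\iota\circ f$ is nullhomotopic. By Theorem \ref{thm:D} (i), the family $\res\circ f$ is homotopic to the union of $u'$ with a fixed metric. Hence (I1) gives
\begin{equation}\label{eq:final}
\ind_\partial(f)=\ind(e)\cdot\alpha(X),
\end{equation}
up to a sign determined by orientation conventions.

For part (i), choose $e$ with $\ind(e)\neq 0$, using (I3). If $d+k\equiv 0\bmod 4$, take $X$ to be the K3 surface; multiplication by $\alpha(K3)$ is injective on $KO_{d+k-4}(*)\cong\bZ$. If $d\geq 15$, we may take $X$ of dimension $8$; then $\alpha(X)$ is the Bott class, and multiplication by it is an isomorphism in all degrees. In both cases \eqref{eq:final} is nonzero.

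For part (ii), take $X$ to be the K3 surface. Then $m=d-5\geq 7$ and $m\equiv 3\bmod 4$. By (I3) there are psc metrics $e_1,e_2,\ldots$ on $S^m$ with pairwise nonzero relative indices. Carry out the construction for each $e_j$ separately, with a point as parameter space. This gives metrics $f'_j\in\cP^\std(V)$, all in the path component of $g_V$ in $\cP(V)$, and metrics $f_j\in\cP(W)$.

Any two of these form an instance of the construction with $k=0$. So the $f_j$ lie in a single path component of $\cH(W)$, while by \eqref{eq:final} they lie in pairwise distinct path components of $\cP(W)$. \qed

\section{The spin example}\label{sec:B}

\subsection{Products with a disc}

Choose a smooth concave function $p$ on $[0,\frac\pi2]$ which equals $\sin r$ near $0$ and is constant near $\frac\pi2$. The metric $h_0=dr^2+p(r)^2d\vartheta^2$ on $D^2$ has nonnegative curvature and is of product form near the boundary. For a closed manifold $N$, it defines a map
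\[
j:\cR^+(N)\longrightarrow\cP(N\times D^2),\qquad j(g)=g+h_0.
\]

\begin{lem}\label{lem:disc}
For each map $e:S^k\to\cR^+(N)$, the map $\iota\circ j\circ e$ is nullhomotopic.
\end{lem}

\begin{proof}
Interpolate linearly between $p$ and $\sin$. This deforms $h_0$ to the round hemisphere, through metrics of nonnegative curvature with geodesic boundary.

The linear contraction of $e$ in the space of all metrics on $N$ has scalar curvature bounded below by some $-c$. Shrink the hemisphere until its scalar curvature exceeds $c$, and then perform this contraction. All the product metrics which occur are psc and have totally geodesic boundary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

For a closed connected spin $n$-manifold $N$ with fundamental group $G$, the index difference has a refinement
\[
\ind^G:\pi_k(\cR^+(N),g_0)\longrightarrow KO_{n+k+1}(C^*_r(G)).
\]
Ebert and Randal-Williams \cite[\S 1.1.3]{ERW} construct such an $N$, with $n=6$, for which the image of $\ind^G$ spans an infinite-dimensional subspace of $KO_{k+7}(C^*_r(G))\otimes\mathbb{Q}$ for every $k\geq 0$. Let $W=N\times D^2$.

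The boundary value of $j(g)$ is the product of $g$ with a fixed metric on $S^1$. By multiplicativity of the index,
\[
\ind^{G\times\bZ}(\res\circ j\circ e)=\ind^G(e)\times\alpha(S^1),
\]
where $\alpha(S^1)\in KO_1(C^*_r(\bZ))$ is the Rosenberg index of the circle. Exterior multiplication by this class is injective, since up to sign the boundary map of the Pimsner--Voiculescu sequence is a left inverse.

It follows that the image of $\pi_k(j)$ has infinite rank for $k\geq 2$, and that the image of $\pi_0(j)$ is infinite. By Lemma \ref{lem:disc}, the former lies in the kernel of $\pi_k(\iota)$, and the latter lies in a single fibre of $\pi_0(\iota)$. \qed

\end{document}
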